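# Single and multiple index functional regression from discretely observed curves: minimax rates and phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Index models with a nonparametric link permit prediction from fully observed curves at polynomial rates. In practice each of $n$ curves is measured with noise at $m$ time points, and the resulting loss of accuracy has been understood mainly for linear problems. We determine the minimax prediction risk of single, multiple and additive index models under random sampling times. The result holds for all $n$ and $m$, up to constant factors, except for a logarithm at one value of the smoothness of the link. The curves are only assumed to have bounded norm, and the measurement errors to have mean zero and bounded variance. As $m$ grows the risk passes through as many as four regimes, and we find the order of $m$ at which the rate for complete curves is recovered. The optimal estimator minimizes an unbiased version of the least squares criterion and never reconstructs a curve. For bounded $m$ no estimator is consistent. Gaussian predictors and errors restore consistency with two measurements per index, and the optimal rate is then logarithmic.

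*AMS subject classifications.* Primary 62G08; secondary 62C20, 62R10.

*Key words and phrases.* Functional data analysis, measurement error, minimax rate, prediction, sparse design, U-statistic.

## 1. Introduction

Regression on a random curve is hard without structural assumptions, since fully nonparametric rates are slower than any power of the sample size [14]. Index models avoid this by letting the response depend on a few linear functionals of the curve through an unknown link [1, 9, 15]. Chen, Hall and Müller [6] proved a polynomial rate of prediction in the single index model, assuming that the curves are known completely. They remarked that presmoothing would extend their approach to sufficiently dense measurements but not to sparse ones. This leaves open how many measurements are needed, and what can be achieved with fewer.

Such questions have been answered for mean and covariance functions [3, 28], for principal components [25] and for the functional linear model [24, 29]. In these problems the target is determined by first and second moments, and a bounded number of measurements per curve already gives a polynomial rate. Inverse regression recovers index directions from sparse data under a linearity condition on the predictor [11, 26], but does not estimate the link. The rates for the index in [2] concern fully observed Gaussian curves. We know of no minimax theory for the regression functional when the link is unknown and the curves are observed discretely.

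We give such a theory. In the single index case, for a link of smoothness $s\neq 3/2$, the minimax risk from $n$ curves with $m$ measurements each is of exact order

$$
n^{-2s/(2s+1)}+n^{-(2\gamma+1)/(2\gamma+2)}+(nm)^{-1/2}+\{m\log(e+nm^{-s-1/2})\}^{-s}+m^{-2s},
$$

where $\gamma$ is the combined smoothness of the curves and the slope. The last three terms are the price of discrete observation. They show that consistency requires $m\to\infty$, and that a polynomial rate requires $m$ to grow polynomially. For analytic links, $m$ of order $\log n$ is necessary and sufficient for a polynomial rate.

We borrow several ideas. Unbiased correction of an estimating criterion is classical in measurement error models [16], and independent noisy copies of a covariate are used for this purpose in [5]. Polynomial approximation followed by unbiased estimation goes back to [12]. The closest precedent for the last two terms is the Wasserstein rate $\max\{m^{-1},(m\log n)^{-1/2}\}$ for the mixing distribution of binomial observations [20, 23]. That problem has no response, link or unknown direction. Our logarithmic rate in the Gaussian case parallels that of [8] for a scalar covariate; see [7] for a bounded number of replicates. Embedding each subject's measurements in a Hilbert space is familiar from distribution regression [19]. Our main technical step bounds the corrected criterion uniformly over links and slopes, at degrees that grow with $m$, using only second moments of the errors.

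Section 2 introduces the model and the estimator. The minimax rates are given in Section 3, and sparsely observed Gaussian predictors are treated in Section 4. Proofs are in the Appendices.

## 2. Model and methodology

### 2.1. Model

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)$, where $X$ is a jointly measurable random function on $[0,1]$ and

$$
Y=f(X)+\varepsilon,\qquad f(x)=g(Bx),\qquad Bx=\Big(\int\beta_1x,\ldots,\int\beta_px\Big). \tag{2.1}
$$

The link $g$ and the slopes $B=(\beta_1,\ldots,\beta_p)$ are unknown, $p$ is fixed, and $\int\beta_l^2=1$. We treat both multiple index models of [6] at once. In the general model $g$ is a function of $p$ variables, and we put $d=p$. In the additive model $g(u)=g_1(u_1)+\cdots+g_p(u_p)$, and we put $d=1$. The single index model is the case $p=1$.

The curves are not observed. For subject $i$ we see $Y_i$, times $T_{ij}$ and measurements

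$$
W_{ij}=X_i(T_{ij})+\delta_{ij},\qquad 1\le j\le m. \tag{2.2}
$$

Subjects are independent and identically distributed. The prediction risk of an estimator $\hat f$ is $E\{\hat f(X)-f(X)\}^2$, where $X$ is a new, complete curve. No identifiability condition on $(g,B)$ is needed for this purpose.

### 2.2. Methodology

For candidate slopes $B$, define

$$
V_{ij}(B)=W_{ij}\,\big(\beta_1(T_{ij}),\ldots,\beta_p(T_{ij})\big).
$$

If the times are uniform, these are $m$ conditionally independent unbiased estimates of $BX_i$. Inserting their average into a nonlinear link would create bias. Products of distinct $V_{ij}$, however, are unbiased for the corresponding monomials.

For a polynomial $F$ on $\mathbb R^p$ of degree at most $m$, let $\widetilde F(V_1,\ldots,V_m)$ be obtained by replacing each monomial $u_{l_1}\cdots u_{l_k}$ by

$$
\frac{(m-k)!}{m!}\sum_{j_1,\ldots,j_k\ \mathrm{distinct}}V_{j_1l_1}\cdots V_{j_kl_k}. \tag{2.3}
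$$

Write $\widetilde F_i(B)$ for its value at $V_{i1}(B),\ldots,V_{im}(B)$. For a polynomial link $P$ of degree at most $m/2$, put

$$
S(P,B)=\frac1n\sum_{i=1}^n\Big\{\widetilde{(P^2)}_i(B)-2Y_i\widetilde P_i(B)\Big\}. \tag{2.4}
$$

Apart from a term free of $(P,B)$, the conditional mean of (2.4) is the least squares criterion based on the complete curves. No knowledge of the error distribution is used.

The variance of (2.3) grows quickly with $k$, so we restrict the size of the components of high degree. Let $\mathcal D=[-2,2]^p$, and let $\|\cdot\|_{\mathcal D}$ be the supremum norm on $\mathcal D$. Let $\Pi_M$ be the space of polynomials of total degree at most $M$, restricted to additive polynomials in the additive model. Its dimension is $O(M^d)$. For $N=2^J\le m/2$ and weights $w_j>0$, define

$$
\mathcal G=\Big\{\sum_{j=0}^JP_j:\ P_j\in\Pi_{2^j},\ \|P_j\|_{\mathcal D}\le w_j\Big\}. \tag{2.5}
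$$

Our estimator is $\hat f(x)=\hat P(\hat Bx)$, where $(\hat P,\hat B)$ minimizes $S$ over $\mathcal G\times\mathcal B$ and $\mathcal B$ is the class of slopes in (3.3) below. That class is compact in the supremum norm, so a measurable minimizer exists.

### 2.3. Evaluating the criterion

The sums in (2.3) need not be enumerated. For the monomial $u^\alpha$ with $|\alpha|=k$, the quantity (2.3) equals $\alpha!\,(m-k)!/m!$ times the coefficient of $z^\alpha$ in $\prod_{j\le m}(1+z^{\mathsf T}V_j)$. Multiplying in one factor at a time gives all the required coefficients in $O(mN^p)$ operations per subject. As in [6], the minimization itself is not a convex problem.

## 3. Minimax convergence rates

Let $\psi_1=1$ and $\psi_k(t)=\sqrt2\cos\{(k-1)\pi t\}$ for $k\ge2$, and put $\|v\|_r^2=\sum_kk^{2r}(\int v\psi_k)^2$. For a constant $a\ge0$ we assume that

$$
\|X\|_a\le1\ \text{ almost surely},\qquad E(e^{t\varepsilon}\mid X)\le e^{t^2/2}\ \text{ for all real } t. \tag{3.1}
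$$

The case $a=0$ requires no smoothness of the curves. There is no condition on the densities of the indices, and no lower bound on the eigenvalues of the covariance or their spacings. Of the measurements we ask that

$$
\begin{gathered}
\text{given }(X,Y),\text{ the pairs }(T_j,\delta_j)\text{ are i.i.d., with }T_j\text{ uniform on }[0,1],\\
E(\delta_j\mid X,Y,T_j)=0,\qquad E(\delta_j^2\mid X,Y,T_j)\le1 .
\end{gathered}\tag{3.2}
$$

Thus the errors may depend on the curve, as they do for binary measurements. If the times have a known density bounded away from zero, dividing $W_{ij}$ by that density at $T_{ij}$ leaves our upper bounds unchanged.

For constants $b>1/2$ and $R>p^b$, the slopes belong to

$$
\mathcal B=\{B:\ \|\beta_l\|_0=1,\ \|\beta_l\|_b\le R,\ 1\le l\le p\}. \tag{3.3}
$$

We write $\gamma=a+b$. The link satisfies one of two conditions:

$$
g\text{ lies in the unit Hölder ball of order }s>0\text{ on }\mathbb R^p; \tag{3.4}
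$$

$$
g\text{ extends holomorphically, with }|g|\le1,\text{ to }\{z\in\mathbb C^p:\operatorname{dist}(z,\mathcal D)<1\}. \tag{3.5}
$$

Condition (3.4) means that the derivatives of order up to $\lceil s\rceil-1$ are bounded by 1, and that those of highest order are Hölder continuous with exponent $s+1-\lceil s\rceil$ and constant 1.

Put $\Lambda=\log(e+nm^{-s-d/2})$. Under (3.4) and (3.5), respectively, we take

$$
\begin{aligned}
w_j&=C_02^{-js},& N_*&=\min\{m/2,\ n^{1/(2s+d)},\ c_1(m\Lambda)^{1/2}\};\\
w_j&=C_0\exp(-c_02^j),& N_*&=\min\{c_1m,\ c_0^{-1}\log n\}.
\end{aligned}\tag{3.6}
$$

The constants are chosen in Appendix A. We let $N$ be the largest power of two not exceeding $N_*$, and put $\hat f=0$ if $N_*<1$.

Let $\mathcal R(n,m)$ be the infimum, over all estimators, of the maximal prediction risk over the distributions satisfying the stated conditions. Constants implicit in $\asymp$ and $\lesssim$ never depend on $n$ or $m$.

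**Theorem 3.1.** *Assume (3.1)–(3.4), with $s\ne1+d/2$. Then, for all $n,m\ge1$,*

$$
\mathcal R(n,m)\asymp n^{-2s/(2s+d)}+n^{-(2\gamma+1)/(2\gamma+2)}+(nm)^{-1/2}+(m\Lambda)^{-s}+m^{-2s}, \tag{3.7}
$$

*and $\hat f$ attains this rate. If $s=1+d/2$, the lower bound still holds, and the upper bound holds with the third term multiplied by $\log(em)$.*

The first two terms are present even for complete curves. The first is the rate of Stone [18] for the link, and the second is the cost of the slopes. The third arises from directions in which the curves vary less than the measurement noise. The fourth is the cost of deconvolving the link.

The fifth term does not decrease with $n$, and reflects a failure of identification. Our proof exhibits two models that generate identically distributed data although their regression functionals are at squared distance of order $m^{-2s}$. Hence the difficulty with sparse data noted in [6] affects every method.

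Suppose that $d(2\gamma+1)\ge2s$, so that the first term dominates the second, and that $s\neq 1+d/2$. Then (3.7) shows that the rate $n^{-2s/(2s+d)}$ for complete curves is attainable if and only if

$$
m\gtrsim n^{\max(2,\,2s-d)/(2s+d)}. \tag{3.8}
$$

If in addition $s>1+d/2$, there are four regimes. With $m_1=\{n/(\log n)^{2s}\}^{1/(2s-1)}$ and $m_2=n^{(2s-d)/(2s+d)}$, they are as follows.

| Measurements per curve | Minimax risk |
|---|---|
| $m\lesssim\log n$ | $m^{-2s}$ |
| $\log n\lesssim m\lesssim m_1$ | $(m\log n)^{-s}$ |
| $m_1\lesssim m\lesssim m_2$ | $(nm)^{-1/2}$ |
| $m\gtrsim m_2$ | $n^{-2s/(2s+d)}$ |

To see why the correction in (2.4) matters, let $X$ be the constant function $\pm t$ with equal probabilities, where $t=m^{-1/2}$. Take $\beta_1=1$, a link equal to $cu$ on $[-1,1]$, and standard normal errors. The regression of $Y$ on the estimated index $\bar W$ is $ct\tanh(mt\bar W)$. Evaluated at the true index, it has squared error $c^2(1-\tanh1)^2/m$. For $s=2$ and $d=1$, this bias falls to the level $n^{-4/5}$ only when $m\gtrsim n^{4/5}$, whereas (3.8) requires only $m\gtrsim n^{3/5}$.

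Analytic links, which include rescaled logistic, trigonometric and polynomial functions, need far fewer measurements.

**Theorem 3.2.** *Assume (3.1)–(3.3) and (3.5), and put $r_{nm}=n^{-(2\gamma+1)/(2\gamma+2)}+(nm)^{-1/2}$. There are constants $c,C>0$ such that, for all $n,m\ge1$,*

$$
r_{nm}+e^{-Cm}\lesssim\mathcal R(n,m)\lesssim r_{nm}+e^{-cm},
$$

*and $\hat f$ attains the upper bound. In particular, a polynomial rate in $n$ is possible if and only if $\liminf m/\log n>0$.*

The lower bounds use independent standard normal errors, with one exception: when $a>0$, the terms $m^{-2s}$ and $e^{-Cm}$ are obtained with binary measurements. Inconsistency for fixed $m$ holds with normal errors for every $a$.

These are rates over all designs satisfying (3.1), and regularity conditions on the law of $X$ can improve some of the terms. We do not treat adaptation to $s$ and $b$, or measurements on a common grid.

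## 4. Sparsely observed Gaussian predictors

Methods for sparse functional data often rely on Gaussian assumptions [27]. We now determine what these assumptions achieve in model (2.1). In place of (3.1)–(3.3), suppose that, for constants $0<\nu\le1$ and $v>0$,

$$
\begin{gathered}
X\text{ is centred Gaussian},\quad EX(t)^2\le1,\quad E\{X(t)-X(t')\}^2\le|t-t'|^{2\nu},\\
\text{the eigenvalues of }\operatorname{cov}(BX)\text{ are at least }v;
\end{gathered}\tag{4.1}
$$

$$
\begin{gathered}
(X,\varepsilon),\ T_1,\ldots,T_m,\ \delta_1,\ldots,\delta_m\text{ are independent},\quad T_j\text{ is uniform on }[0,1],\\
\delta_j\sim N(0,\sigma^2),\quad\sigma\le1,\quad E(\varepsilon\mid X)=0,\quad E(\varepsilon^2\mid X)\le1 .
\end{gathered}\tag{4.2}
$$

The covariance of $X$ and the variance $\sigma^2$ are unknown. The slopes are arbitrary functions of unit $L_2$ norm.

**Theorem 4.1.** *Assume (3.4), (4.1) and (4.2), with $v$ sufficiently small depending on $p$. For all $n\ge2$ and $m\ge1$ we have $\mathcal R(n,m)\gtrsim(m\log n)^{-s}$. For each fixed $m\ge2p$,*

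$$
\mathcal R(n,m)\asymp(\log n)^{-s}.
$$

Thus Gaussianity removes the failure of identification, and two measurements per curve suffice in the single index model. It does not remove the cost of deconvolution. For sparse data and a link of finite smoothness, the polynomial rate that motivates index models is unavailable even in the Gaussian case.

## Appendix A: Proofs of Theorems 3.1 and 3.2

Constants $c,C$ depend only on $a,b,R,p$ and $s$. The entropy of a set at scale $\eta$ is the logarithm of the size of a smallest $\eta$-net. We write $\mathbb P_n$ for the sample average. Note that $Bx\in[-1,1]^p$ whenever $B\in\mathcal B$ and $\|x\|_a\le1$. If $N_*<1$ the claimed upper bounds exceed a positive constant, so in Steps 1–6 we assume $N_*\ge1$.

### Step 1. Reduction to two empirical processes

By the theorems of Jackson and Bernstein [21], there is a $Q_j\in\Pi_{2^j}$ with $\|g-Q_j\|_{\mathcal D}\le C2^{-js}$ under (3.4), or with $\|g-Q_j\|_{\mathcal D}\le C\exp(-2c_02^j)$ under (3.5). This defines $c_0$. In the additive model we approximate each component separately. Taking $P_0=Q_0$ and $P_j=Q_j-Q_{j-1}$, we see that for $C_0$ large,

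$$
Q_J\in\mathcal G,\qquad\|g-Q_J\|_{\mathcal D}\le w_J.
$$

Let $L_n(f')=\mathbb P_n\{f'(X)^2-2Yf'(X)\}$ and $\mathcal H=\{P\circ B'-f:P\in\mathcal G,\ B'\in\mathcal B\}$. Then $L_n(f+h)-L_n(f)=\mathbb P_n(h^2-2\varepsilon h)$. Define

$$
Z=\sup_{P\in\mathcal G,\,B'\in\mathcal B}|S(P,B')-L_n(P\circ B')|,\qquad
\Omega=\sup_{h\in\mathcal H}\big\{Eh(X)^2-2\mathbb P_n(h^2-2\varepsilon h)\big\}.
$$

Since $\hat f$ minimizes $S$, we have $L_n(\hat f)\le L_n(Q_J\circ B)+2Z$. Therefore

$$
E\{\hat f(X)-f(X)\}^2\le E\Omega+2w_J^2+4EZ. \tag{A.1}
$$

### Step 2. Derivatives of polynomials and entropy of the slopes

If $P$ has degree at most $M$, then for every multi-index $\alpha$,

$$
\sup_{[-1,1]^p}|\partial^\alpha P|\le(C_1M)^{|\alpha|}\|P\|_{\mathcal D}. \tag{A.2}
$$

To see this, recall Bernstein's inequality: a polynomial of degree $M$ in one variable that is bounded by 1 on $[-2,2]$ is bounded at $z=2w$ by $|w+(w^2-1)^{1/2}|^M$, taking the root that gives the larger modulus. Applied in each variable, it gives $|P|\le e^{CM\rho}\|P\|_{\mathcal D}$ on polydiscs of radius $\rho\le1/2$ centred in $[-1,1]^p$. For $1\le|\alpha|\le M$, Cauchy's estimate with $\rho=|\alpha|/(2M)$ yields (A.2). Higher derivatives vanish.

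Put $\kappa=2/(2\gamma+1)$, and note that $\kappa<1$. For every probability measure $\mu$ on $\{\|x\|_a\le1\}$,

$$
\{x\mapsto Bx:B\in\mathcal B\}\text{ has entropy at most }C\eta^{-\kappa}\text{ in }L_2(\mu). \tag{A.3}
$$

Indeed, let $x_k=\int x\psi_k$. Each component of $Bx$ is the image of a vector of norm at most $R$ under the map $y\mapsto\sum_kk^{-\gamma}y_k\,(k^ax_k)$ from $\ell_2$ to $L_2(\mu)$. This map is the product of $\operatorname{diag}(k^{-\gamma})$ and an operator of Hilbert–Schmidt norm at most 1. Its $(2k-1)$th singular value is therefore at most $k^{-\gamma}k^{-1/2}$. An ellipsoid with semiaxes $O(k^{-1/\kappa})$ has entropy $O(\eta^{-\kappa})$ (see [4]), which proves (A.3).

### Step 3. Bound for $E\Omega$

We use the offset argument of [13]. Let $A\subset\mathbb R^n$ have entropy at most a nonincreasing function $H(\eta)$ in the norm $|y|_n=(n^{-1}\sum y_i^2)^{1/2}$. Let $\xi_i$ be independent with $Ee^{t\xi_i}\le e^{t^2/2}$. Then, for $\theta,\rho>0$,

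$$
E\sup_{y\in A}\Big\{\frac1n\sum_i\xi_iy_i-\theta|y|_n^2\Big\}\le\theta\rho^2+\frac{H(\rho)}{\theta n}+\frac C{\sqrt n}\int_0^\rho H(\eta)^{1/2}\,d\eta. \tag{A.4}
$$

To prove this, let $y^\circ$ be the nearest point of a $\rho$-net, so that $|y|_n^2\ge|y^\circ|_n^2/2-\rho^2$. We have $E\exp\{\theta\sum_i\xi_iy_i^\circ-\theta^2n|y^\circ|_n^2/2\}\le1$, so the maximum over the net contributes at most $H(\rho)/(\theta n)$. The differences $y-y^\circ$ have norm at most $\rho$ and entropy at most $2H(\eta)$ for $\eta\le\rho$. Dudley's inequality gives the last term.

Now $\Omega\le\sup_h\{4\mathbb P_n\varepsilon h-\frac12\mathbb P_nh^2\}+\sup_h\{Eh^2-\frac32\mathbb P_nh^2\}$. The first supremum has the form (A.4), conditionally on the $X_i$. By symmetrization with random signs $\xi_i$, the mean of the second is at most

$$
2E\sup_h\Big\{\frac5{4n}\sum_i\xi_ih(X_i)^2-\frac14\mathbb P_nh^2\Big\}.
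$$

Since $\mathcal H$ is uniformly bounded, $\mathbb P_nh^2\ge c\,\mathbb P_nh^4$, and (A.4) applies to the class of squares. If $H$ bounds the entropy of $\mathcal H$ in every $L_2(\mu)$, it follows that

$$
\int_0^\rho H(\eta)^{1/2}\,d\eta\lesssim\sqrt n\,\rho^2\quad\text{implies}\quad E\Omega\lesssim\rho^2. \tag{A.5}
$$

Here we used $\rho H(\rho)^{1/2}\le\int_0^\rho H^{1/2}$.

Assume (3.4). Cover the $j$th component in (2.5) at scale $2^{j-J-1}\eta$, using the volume bound in dimension $O(2^{jd})$. Summing over $j$ shows that $\mathcal G$ has entropy at most $CN^d\log(e+N^{-s}/\eta)$ in $\|\cdot\|_{\mathcal D}$. By (A.2), the elements of $\mathcal G$ have Lipschitz constant at most $\lambda=C\sum_{j\le J}2^jw_j$ on $[-1,1]^p$. In view of (A.3), we may take

$$
H(\eta)=CN^d\log(e+N^{-s}/\eta)+C(\lambda/\eta)^\kappa .
$$

Let $\rho^2=N^{-2s}+n^{-2/(2+\kappa)}$. Then $\int_0^\rho H^{1/2}\lesssim\rho\{N^d+(\lambda/\rho)^\kappa\}^{1/2}$, and $N^d\le nN^{-2s}\le n\rho^2$. If $s>1$, then $\lambda\lesssim1$ and $\rho^{-\kappa}\le n\rho^2$. If $s\le1$, then $\lambda/\rho\lesssim N\log(eN)$, so $(\lambda/\rho)^\kappa\lesssim N\le n\rho^2$. Thus (A.5) applies.

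Under (3.5) we may take $H(\eta)=CN^d\log(e+1/\eta)+C\eta^{-\kappa}$. Since $N\lesssim\log n$, (A.5) applies with $\rho^2=n^{-2/(2+\kappa)}$. In both cases,

$$
E\Omega\lesssim w_J^2+n^{-(2\gamma+1)/(2\gamma+2)}. \tag{A.6}
$$

### Step 4. Expansion of the corrected criterion

Let $\mathbb H$ be the Hilbert space with norm $\|\cdot\|_b$, and put $K_t=\sum_kk^{-2b}\psi_k(t)\psi_k$. Because $b>1/2$, we have $\sup_t\|K_t\|_b<\infty$ and $\langle\beta,K_t\rangle_b=\beta(t)$. For a generic subject define

$$
\Delta_j=W_jK_{T_j}-E(W_jK_{T_j}\mid X,Y).
$$

Given $(X,Y)$, these are independent and centred, and $E(\|\Delta_j\|_b^2\mid X,Y)\le C$ by (3.1) and (3.2). Moreover, for every $B\in\mathcal B$, the $l$th component of $V_j(B)-BX$ is $\langle\beta_l,\Delta_j\rangle_b$.

Let $U_k\in\mathbb H^{\otimes k}$ be the average of $\Delta_{j_1}\otimes\cdots\otimes\Delta_{j_k}$ over all $k$-tuples of distinct indices. Terms with different index sets are conditionally orthogonal. Hence

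$$
E(U_k\mid X,Y)=0,\qquad E(\|U_k\|^2\mid X,Y)\le C^k\binom mk^{-1}\le(Ck/m)^k. \tag{A.7}
$$

For a polynomial $F$ of degree at most $m$,

$$
\widetilde F(V_1,\ldots,V_m)=F(BX)+\sum_{k=1}^m\frac1{k!}\sum_{l_1,\ldots,l_k}\partial_{l_1}\cdots\partial_{l_k}F(BX)\,\langle\beta_{l_1}\otimes\cdots\otimes\beta_{l_k},U_k\rangle. \tag{A.8}
$$

Indeed, as functions of $V_1,\ldots,V_m\in\mathbb R^p$, both sides are symmetric and affine in each argument. By Taylor's formula they agree when all arguments are equal, and such functions are determined by their values on the diagonal.

The tensor $U_k$ does not depend on $B$. This allows us to bound the supremum over the slopes inside the inner product by a Hilbert norm.

### Step 5. Bound for $EZ$

Let $\mathcal F_M$ consist of the products $PQ$ with $P,Q\in\Pi_M$ and $\|P\|_{\mathcal D},\|Q\|_{\mathcal D}\le1$. For $P=\sum_jP_j\in\mathcal G$,

$$
P^2=\sum_jP_j\Big(P_j+2\sum_{i<j}P_i\Big).
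$$

Since $\sum_jw_j\le C$, both $P$ and $P^2$ have the form $\sum_{j\le J}Cw_jF_j$ with $F_j\in\mathcal F_{2^j}$.

Fix $M\le N$, $k$ and $l_1,\ldots,l_k$, and consider the class $\mathcal A$ of functions

$$
\phi(x)=(2C_1M)^{-k}\,\partial_{l_1}\cdots\partial_{l_k}F(Bx),\qquad F\in\mathcal F_M,\ B\in\mathcal B .
$$

It contains 0. By (A.2), each $\phi$ is bounded by 1, is 1-Lipschitz in each factor of $F$, and is $CM$-Lipschitz in $Bx$. By (A.3), its entropy in any $L_2(\mu)$ is at most

$$
CM^d\log(e/\eta)+C(M/\eta)^\kappa,\qquad\eta\le1.
$$

The integral of the square root of this bound over $(0,1)$ is at most $CM^{d/2}$, with $C$ independent of $k$.

Let $U_{ik}$ be the value of $U_k$ for subject $i$. Let $G_i$ denote either $U_{ik}$ or $Y_iU_{ik}$, so that $E(G_i\mid X_i)=0$. For random signs $\xi_i$ and fixed vectors $y_i$ in a Hilbert space, the inequality of [17] states that

$$
P\Big(\Big\|\sum_i\xi_iy_i\Big\|\ge t\Big)\le2\exp\Big\{-t^2\Big/\Big(2\sum_i\|y_i\|^2\Big)\Big\}.
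$$

Given the data, the process $\sum_i\xi_i\phi(X_i)G_i$ therefore has sub-Gaussian increments for the distance $(\sum_i\|G_i\|^2)^{1/2}\|\phi-\phi'\|_{L_2(\mu)}$. Here $\mu$ gives $X_i$ mass proportional to $\|G_i\|^2$. Dudley's chaining bound uses only the tails of the norms of increments. Combining it with symmetrization and (A.7), we obtain

$$
E\sup_{\phi\in\mathcal A}\Big\|\frac1n\sum_i\phi(X_i)G_i\Big\|\le CM^{d/2}n^{-1/2}(Ck/m)^{k/2}.
$$

Insert this into (A.8). There are $p^k$ choices of $l_1,\ldots,l_k$, and each tensor of slopes has norm at most $R^k$. Using $k^k\le e^kk!$, we find that

$$
EZ\lesssim n^{-1/2}\sum_{j=0}^Jw_j2^{jd/2}\sum_{k\ge1}\frac{(C2^j/\sqrt m)^k}{\sqrt{k!}} .
$$

By the Cauchy–Schwarz inequality, $\sum_{k\ge1}z^k/\sqrt{k!}\le\sqrt2\,ze^{z^2}$ for $z\geq 0$. Hence

$$
EZ\lesssim(nm)^{-1/2}\sum_{j=0}^Jw_j\,2^{j(1+d/2)}\exp(C_24^j/m). \tag{A.9}
$$

### Step 6. Completion of the upper bounds

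Assume (3.4) and $s\ne1+d/2$. The terms of the sum in (A.9) with $4^j\le m$ add up to $O(1+N^{1+d/2-s})$. For the remaining terms, use

$$
2^{-js}\le m^{-s/2}=N^{-s}(N^2/m)^{s/2}.
$$

Absorbing powers of $N^2/m$ into the exponential, we obtain

$$
EZ\lesssim(nm)^{-1/2}+N^{-2s}\big\{n^{-1}N^{2s+d}\exp(C_3N^2/m)\big\}^{1/2}. \tag{A.10}
$$

If $s=1+d/2$, the only change is a factor $\log(em)$ in the first term.

We claim that the quantity in braces is bounded. If $N^2\le m$, this follows from $N^{2s+d}\le n$. If $N^2>m$, then $m^{s+d/2}\le n$ and $N^{2s+d}\lesssim m^{s+d/2}\exp(N^2/m)$. Choose $c_1^2=1/(C_3+1)$. Since $N^2/m\le c_1^2\Lambda$, the quantity in braces is at most a constant multiple of

$$
n^{-1}m^{s+d/2}e^{\Lambda}\le e+1 .
$$

Finally,

$$
w_J^2\asymp N^{-2s}\asymp m^{-2s}+n^{-2s/(2s+d)}+(m\Lambda)^{-s}.
$$

Together with (A.1), (A.6) and (A.10), this proves the upper bound in Theorem 3.1.

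Under (3.5), choose $c_1=\min\{1/2,\,c_0/(2C_2)\}$. Then $C_24^j/m\le c_02^j/2$ for $j\le J$, so the sum in (A.9) is bounded. Also $w_J^2\lesssim e^{-c_0N_*}\le e^{-c_0c_1m}+n^{-1}$. This proves the upper bound in Theorem 3.2.

### Step 7. A general lower bound

Let $O=(T_j,W_j)_{j\le m}$. Suppose that $(X,O)$ is generated together with a label $\zeta$, uniform on $\{1,\ldots,L\}$, and a sign $\chi$. Let $\varepsilon$ be standard normal and independent of these variables. Suppose that for some $0<A\le1$ and every $\tau\in\{-1,1\}^L$, there is an admissible regression functional with

$$
f_\tau(X)=A\,\tau_\zeta\,\chi .
$$

Put $\bar\chi=E(\chi\mid\zeta,O)$, and suppose that $E(\bar\chi^2\mid\zeta)\le q$. We claim that

$$
4nA^2q\le L\quad\text{implies}\quad\mathcal R(n,m)\ge cA^2. \tag{A.11}
$$

We may reveal the labels to the statistician. Given $(\zeta,O)$, the density of $Y$ is

$$
p_{\pm}(y)=(2\pi)^{-1/2}e^{-(y^2+A^2)/2}\{\cosh(Ay)\pm\bar\chi\sinh(Ay)\},
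$$

according to the sign of $\tau_\zeta$. Since $\tanh^2(Ay)\le A^2y^2$,

$$
\int(\sqrt{p_+}-\sqrt{p_-})^2\le\int\frac{(p_+-p_-)^2}{p_++p_-}\le2\bar\chi^2A^2(1+A^2)\le4\bar\chi^2A^2 .
$$

If $\tau$ and $\tau'$ differ in one coordinate, the squared Hellinger distance between the laws of the samples is therefore at most $4nA^2q/L\le1$. By Jensen's inequality, the loss of any fixed functional $\hat f$ is at least

$$
L^{-1}\sum_{z=1}^L\big[E\{\hat f(X)\chi\mid\zeta=z\}-A\tau_z\big]^2 .
$$

Assouad's lemma [22, Theorem 2.12] now gives (A.11).

### Step 8. The five constructions

Unless stated otherwise, $\beta_l=\psi_l$, the $\delta_j$ are independent standard normal, and $c$ is sufficiently small. Put $u_0=p^{-a-1/2}$. The curve $x_u=\sum_{l\le d}u_l\psi_l$ satisfies $\|x_u\|_a\le1$ when $u\in[-u_0,u_0]^d$.

Given an $h$-separated set in $\mathbb R^d$ with $h\le1$, any assignment of values $\pm ch^s$ can be interpolated by a link that satisfies (3.4) and depends on $u_1,\ldots,u_d$ only. It suffices to use smooth bumps with disjoint supports. A link equal to $\pm cu_1$ on $\mathcal D$ is admissible under either (3.4) or (3.5).

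*(i) The term $n^{-2s/(2s+d)}$.* Let $X=x_u$, where $u$ is uniform on a grid in $[-u_0,u_0]^d$ of spacing $h=u_0n^{-1/(2s+d)}$, and let $\zeta$ label the grid point. Take $\chi=1$, $q=1$ and $A=ch^s$. As $L\ge n^{d/(2s+d)}$, (A.11) applies.

*(ii) The term $n^{-(2\gamma+1)/(2\gamma+2)}$.* Take $L=\lceil n^{1/(2\gamma+2)}\rceil$, $X=(2L)^{-a}\psi_{L+\zeta}$, $g(u)=cu_1$ on $\mathcal D$, and

$$
\beta_1=(1-c^2L^{-2b})^{1/2}\psi_1+cL^{-b-1/2}\sum_{z=1}^L\tau_z\psi_{L+z}.
$$

Then $\|\beta_1\|_0=1$ and $\|\beta_1\|_b^2\le1+4^bc^2\le R^2$. Now (A.11) applies with $\chi=1$, $q=1$ and $A=c^22^{-a}L^{-\gamma-1/2}$.

*(iii) The term $(nm)^{-1/2}$.* For $m>n$ this term is smaller than the preceding one, so let $m\le n$. Take $L=1$ and $X\equiv\chi t$, where $\chi$ is a random sign and $t=(nm)^{-1/4}$. Take $g(u)=\pm cu_1$ on $\mathcal D$, so that $A=ct$. Here $\bar\chi=\tanh(t\sum_jW_j)$, and

$$
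E\bar\chi^2\le t^2(m^2t^2+m)\le2mt^2=q .
$$

Thus $nA^2q=2c^2$, and (A.11) applies.

*(iv) The terms $m^{-2s}$ and $e^{-Cm}$.* Let $k=m+1$, and let $\chi_1,\ldots,\chi_k$ be independent random signs with product $\chi$ and average $u_1$. Take $L=1$ and

$$
g(u)=\pm A\cos\{\pi k(1-u_1)/2\}.
$$

This link takes the value $\pm A\chi$. It is admissible with $A=ck^{-s}$ under (3.4), and with $A=e^{-\pi k/2}$ under (3.5).

If $a=0$, let $X$ equal $\chi_i$ on the $i$th of $k$ equal subintervals of $[0,1]$. If $a>0$, let $X\equiv u_1$ and $W_j=\chi_{I_j}$, with the $I_j$ independent and uniform on $\{1,\ldots,k\}$. Given $X$, these $W_j$ are independent signs with mean $u_1$, so (3.2) holds.

In both cases $\int\psi_1X=u_1$, and the $m$ measurements involve at most $m$ of the $m+1$ signs. Hence $\bar\chi=0$. The two models generate identically distributed data, and (A.11) applies with $q=0$.

Replacing the steps by small smooth bumps, and rescaling the link, gives the same conclusion with normal errors for any $a$, with some $A>0$ depending on $m$.

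*(v) The term $(m\Lambda)^{-s}$.* Let $k=\lceil C_4\Lambda\rceil$ and $h=(mk)^{-1/2}$, with $C_4$ chosen below. If $kh>u_0/4$, then $\Lambda\gtrsim m$ and (iv) suffices.

Otherwise, let $z_1,\ldots,z_L$ be a grid in $[-u_0/2,u_0/2]^d$ with spacing $3kh$ in the first coordinate and $h$ in the others. Then $L\gtrsim m^{d/2}/k$. With independent random signs $\chi_1,\ldots,\chi_k$ having product $\chi$, put

$$
X=x_u,\qquad u=z_\zeta+\Big(h\sum_{i=1}^k\chi_i,\,0,\ldots,0\Big).
$$

The possible values of $u$ are $h$-separated and determine $(\zeta,\chi)$, so we may take $A=ch^s$.

Given $\zeta$ and the times, a sufficient statistic for the signs is $h\sum_i\chi_i$ plus a normal error of variance $1/m=kh^2$. Jointly with the signs, this statistic has the law of $h\sum_i(\chi_i+\xi_i)$, where the $\xi_i$ are independent standard normal. Revealing each $\chi_i+\xi_i$ separately can only increase $E\bar\chi^2$. Hence we may take

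$$
q=\vartheta^k,\qquad\vartheta=E\tanh^2(\chi_1+\xi_1)<1 .
$$

With $C_4=2/\log(1/\vartheta)$ we have $k\vartheta^k\lesssim\vartheta^{k/2}\le e^{-\Lambda}$. Consequently

$$
nA^2q/L\lesssim c^2\,nm^{-s-d/2}\,k\vartheta^k\lesssim c^2 .
$$

Thus (A.11) gives $\mathcal R(n,m)\gtrsim(mk)^{-s}\asymp(m\Lambda)^{-s}$.

Constructions (i)–(v) complete the proof of Theorem 3.1, and (ii)–(iv) complete that of Theorem 3.2. ∎

## Appendix B: Proof of Theorem 4.1

Constants now depend on $p,s,\nu$ and $v$. Let $\Gamma$ be the covariance function of $X$, viewed also as an integral operator. For the upper bound we use only $r=2p$ measurements per curve. We put $N=\lfloor c_2\log n\rfloor$, with $c_2$ small, and may assume that $n$ is large.

### Step 1. Estimating moments

For $t\in[0,1]^r$ let $W(t)=(X(t_j)+\delta_j)_{j\le r}$. Let $K(t)$ be its covariance matrix, and put $\mu_\alpha(t)=E\{YW(t)^\alpha\}$ for $|\alpha|\le N$.

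Gaussian moment bounds and Hölder's inequality show that $e^{CN}N^{|\alpha|/2}$ bounds both $[E\{YW(t)^\alpha\}^2]^{1/2}$ and the $\nu$-Hölder constant of $\mu_\alpha$. The $\nu$-Hölder constant of $K$ is at most $C$.

Divide $[0,1]^r$ into $L^r$ equal cubes, where $L=\lceil n^{1/(8r)}\rceil$. Writing $W_i$ and $T_i$ for the vectors of the first $r$ measurements and times, estimate $\mu_\alpha(t)$ by

$$
\hat\mu_\alpha(t)=\frac{L^r}n\sum_iY_iW_i^\alpha\,1\{T_i\text{ lies in the cube containing }t\}.
$$

Define $\hat K$ in the same way from the products $W_iW_i^{\mathsf T}$. Let $\eta=L^{-\nu}e^{C_5N}$, with $C_5$ large. By Chebyshev's inequality and a union bound, the inequalities

$$
|\hat\mu_\alpha(t)-\mu_\alpha(t)|\le\eta N^{|\alpha|/2},\qquad\max_{j,j'}|\hat K_{jj'}(t)-K_{jj'}(t)|\le\eta \tag{B.1}
$$

hold for all $t$ and $\alpha$, except with probability at most $C(N+1)^rL^{2r+2\nu}/n\lesssim n^{-1/2}$.

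Fix a countable set of admissible parameters $(\Gamma',\sigma',B',g')$ whose moment functions are uniformly dense among those of all admissible parameters. Select the first member satisfying (B.1) with $2\eta$ in place of $\eta$, and let the estimator be $f'=g'\circ B'$. Take $f'=0$ if there is no such member.

On the event (B.1) a member is selected, and its moment functions satisfy

$$
|\mu_\alpha-\mu'_\alpha|\le3\eta N^{|\alpha|/2},\qquad|K_{jj'}-K'_{jj'}|\le3\eta. \tag{B.2}
$$

In particular $\sup|\Gamma-\Gamma'|\le3\eta$. In Steps 2–4 we condition on the sample and assume this event.

### Step 2. From moments to Wiener chaos

We use standard properties of Wick products [10]. Let $a_k(l_1,\ldots,l_k)$ be the $k$th order partial derivatives at zero of $G(z)=Eg(BX+z)$. Differentiating the Gaussian density of $BX$ and using (4.1) gives $|a_k|\le C^k\sqrt{k!}$. Define

$$
\phi_k(t_1,\ldots,t_k)=\sum_{l_1,\ldots,l_k}a_k(l_1,\ldots,l_k)\prod_{i=1}^k\beta_{l_i}(t_i),\qquad\Phi_k=\Gamma^{\otimes k}\phi_k .
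$$

The projection $f_k$ of $f(X)$ onto the $k$th Wiener chaos is

$$
f_k=\frac1{k!}\sum_{l_1,\ldots,l_k}a_k(l_1,\ldots,l_k)\;{:}(BX)_{l_1}\cdots(BX)_{l_k}{:}\,.
$$

If $f''$ is a second index functional, with corresponding objects defined under $\Gamma$, Wick's formula gives

$$
E(f_k-f_k'')^2=\frac1{k!}\int(\phi_k-\phi_k'')(\Phi_k-\Phi_k''). \tag{B.3}
$$

By a Gaussian change of measure,

$$
E\big[Y\exp\{x^{\mathsf T}W(t)-x^{\mathsf T}K(t)x/2\}\big]=G\Big(\sum_{j=1}^rx_j(\Gamma B)(t_j)\Big).
$$

Differentiate at $x=0$. For $|\alpha|=k$, the value of $\Phi_k$ at the point where $t_j$ is repeated $\alpha_j$ times equals $E\{Y\,{:}W(t)^\alpha{:}\}$, where

$$
{:}w^\alpha{:}=\sum_{i\le k/2}\frac{(-1/2)^i}{i!}\Big(\sum_{j,j'}K_{jj'}(t)\,\partial_j\partial_{j'}\Big)^iw^\alpha .
$$

The $i$th summand is a combination of monomials of degree $k-2i$. Its coefficients have total absolute value at most

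$$
\frac{2^i\,k!}{2^i\,i!\,(k-2i)!}\le C^kN^i .
$$

Replacing $K$ by $K'$ changes them by at most $\eta C^kN^i$ in total.

Let $\Phi_k'$ be the kernel of the selected model, computed under $\Gamma'$. From (B.2) and $N^k\le e^Nk!$ we conclude that, for $k\le N$,

$$
|\Phi_k-\Phi_k'|\le\eta e^{CN}\sqrt{k!}\quad\text{at points with at most }r\text{ distinct coordinates}. \tag{B.4}
$$

### Step 3. Extension to all points

We first put both models under the same covariance. Let $\Sigma'$ and $\Sigma''$ be the covariance matrices of $B'X$ under $\Gamma'$ and $\Gamma$, respectively. They differ by $O(\eta)$, and $\Sigma'\ge vI$. Put

$$
B''=(\Sigma')^{1/2}(\Sigma'')^{-1/2}B',\qquad f''=g'\circ B''.
$$

The matrix multiplying $B'$ is $I+O(\eta)$, so

$$
E\{f'(X)-f''(X)\}^2\lesssim\eta^{2\min(s,1)}. \tag{B.5}
$$

Under $\Gamma$, the vector $B''X$ has covariance $\Sigma'$. Hence $f''$ has the same arrays $a_k'$ as the selected model. Also $\sup|\Gamma\beta_l''-\Gamma'\beta_l'|\lesssim\eta$. It follows that (B.4) remains true with $\Phi_k''$ in place of $\Phi_k'$.

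In each argument, $\Phi_k-\Phi_k''$ belongs to the span of the $2p$ continuous functions $\Gamma\beta_l$ and $\Gamma\beta_l''$. Take a basis $e_1,\ldots,e_{r'}$ of this span, where $r'\le r$, and choose points $t_1^*,\ldots,t_{r'}^*$ that maximize $|\det\{e_i(t_j^*)\}|$. By Cramer's rule, the Lagrange interpolation functions for these points are bounded by 1.

Interpolating in each of the $k$ arguments expresses $\Phi_k-\Phi_k''$ through its values at points with at most $r$ distinct coordinates. Therefore

$$
\sup|\Phi_k-\Phi_k''|\le r^k\eta e^{CN}\sqrt{k!}\,.
$$

Since $\phi_k$ and $\phi_k''$ have $L_2$ norms at most $C^k\sqrt{k!}$, (B.3) yields

$$
\sum_{k\le N}E(f_k-f_k'')^2\le\eta e^{CN}. \tag{B.6}
$$

### Step 4. Completion of the upper bound

Write $f(X)=g_*(\xi)$, where $\xi$ is standard normal in $\mathbb R^p$. The function $g_*$ has bounded Hölder norm of order $s$. Let $\ell=\lceil s\rceil$. Convolving $g_*$ with a smooth kernel of order $\ell$ at scale $N^{-1/2}$ gives a function $g_N$ with

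$$
\sup|g_*-g_N|\lesssim N^{-s/2},\qquad\sup\|D^\ell g_N\|\lesssim N^{(\ell-s)/2}.
$$

The Hermite components $g_{Nk}$ of $g_N$ satisfy

$$
\sum_kk(k-1)\cdots(k-\ell+1)\,Eg_{Nk}(\xi)^2=E\|D^\ell g_N(\xi)\|^2 .
$$

Hence $\sum_{k>N}Ef_k^2\lesssim N^{-s}$, and the same bound holds for $f''$.

For $c_2$ small enough, the bounds in (B.5) and (B.6) are $O(n^{-c})$. Outside the event (B.1) the loss is at most 4. The risk is therefore $O(N^{-s}+n^{-c})=O\{(\log n)^{-s}\}$.

### Step 5. Lower bound

Let $X=c_3\sum_{l\le p}\xi_l\psi_l$, where the $\xi_l$ are independent standard normal and $c_3$ is small. Take $\beta_l=\psi_l$, so that (4.1) holds if $v\le c_3^2$. Let all errors be independent standard normal, and consider the two links

$$
g_\pm(u)=\pm A\cos(\omega u_1),\qquad A=c\,\omega^{-s},\qquad\omega^2=C_6\,m\log n .
$$

Given the measurements and $\xi_2,\ldots,\xi_p$, the first index $u_1=c_3\xi_1$ is normal with variance $(c_3^{-2}+m)^{-1}\ge c/m$. By its Fourier series, the conditional law of $\omega u_1$ modulo $2\pi$ is within total variation distance

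$$
\sum_{j\ge1}\exp(-cj^2\omega^2/m)\le1/(4n)
$$

of the uniform law, provided $C_6$ is large. For a uniform phase, the two links give $Y$ the same distribution. The laws of the two samples are therefore within total variation distance $1/2$.

On the other hand, the squared distance between the two regression functionals is $4A^2E\cos^2(\omega u_1)\ge2A^2$. Le Cam's two-point bound [22] gives $\mathcal R(n,m)\gtrsim A^2\asymp(m\log n)^{-s}$. ∎
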